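\documentclass[a4paper]{article}

\usepackage[centertags]{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Teo}{Theorem}
\newtheorem{Pro}[Teo]{Proposition}
\newtheorem{Lem}[Teo]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Teo]{Remark}

\newcommand{\mult}{\operatorname{mult}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathfrak{m}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\x}{\mathbf{x}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}

\begin{document}

\title{On Ro\'e's inequality for Seshadri constants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
J. Ro\'e proved in 2003 that the $(n-1)$-dimensional Seshadri constants of an
ample divisor $L$ on a normal projective variety of dimension $n$ satisfy
$$\varepsilon_{n-1}(L,r)\ge\varepsilon_{n-1}(L,p)\,
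\varepsilon_{n-1}(\O_{\P^n}(1),r)$$
for every smooth point $p$. The known proofs let $r$ singular points of a moving
divisor collide, and study the limit divisor. We give a short proof, valid in
every characteristic, which instead reads off the lowest term of a determinant.
It needs neither Hilbert schemes nor the semicontinuity of multiplicity.
\end{abstract}

\section{Introduction}

Fix an algebraically closed field $k$, an $n$-dimensional normal projective
variety $X$ over $k$, and an ample divisor $L$ on $X$. Following J.-P. Demailly
\cite{Dem92} and T. Szemberg \cite{Sze01}, one attaches to distinct points
$q_1,\dots,q_r\in X$ the Seshadri constants
$$
\varepsilon_d(L,q_1,\dots,q_r)=
\inf_Z\left(\frac{L^d\cdot Z}{\sum\mult_{q_i}Z}\right)^{1/d},
\qquad 1\le d\le n,
$$
the infimum being taken over the effective $d$-dimensional cycles through at least
one $q_i$. The points are called very general if $(q_1,\dots,q_r)$ avoids a
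suitable countable union of proper closed subsets of $X^r$, and
$\varepsilon_d(L,r)$ denotes the value of the constant at such points (see also
Remark \ref{defined}).

Much of the interest in these numbers comes from M. Nagata's conjecture
\cite{Nag59} that $\varepsilon_1(\O_{\P^2}(1),r)=1/\sqrt r$ for $r\ge9$. In order
to carry information of this kind from projective space to other varieties,
J. Ro\'e proved the following in \cite{Roe04}:

\begin{Teo}[Ro\'e]
\label{main}
If $L$ is an ample divisor on a normal projective variety $X$ of dimension
$n\ge2$, and $p$ is any smooth point of $X$, then for all $r\ge1$
$$\varepsilon_{n-1}(L,r)\ge\varepsilon_{n-1}(L,p)\,
\varepsilon_{n-1}(\O_{\P^n}(1),r).$$
\end{Teo}

Proofs of Nagata's conjecture, and of Szemberg's generalization
$\varepsilon_1(L,r)=\sqrt[n]{L^n/r}$ for large $r$, have appeared in 2026 in
preprints of OpenAI; see the accounts by A. Ito \cite{Ito26} and by A. Laface and
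L. Ugaglia \cite{LU26}. There $r$ has to exceed a threshold depending on $(X,L)$,
whereas Theorem \ref{main} holds for all $r$. We make no use of these results.

The purpose of this note is to give a simpler proof of Theorem \ref{main}. We know
of two earlier ones: the original, and that of Ro\'e and J. Ross \cite{RR09}, whose
more general theorem covers cycles of any dimension and includes P. Biran's
inequality \cite{Bir99} for $d=1$. Both use the Hilbert scheme and the
semicontinuity of multiplicity to obtain a family of divisors with prescribed
multiplicities at $r$ points that collide at $p$. Both then have to bound the
singularity of the limit divisor. In \cite{Roe04}, which builds on an idea of
L. \'Evain, this is done with a nonreduced curve in the total space of the family,
and in \cite{RR09} with the degeneration to the normal cone.

Here no multiplicity has to be followed in a family. Within one linear system,
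having prescribed multiplicities is a linear condition, so all there is to show is
that an interpolation determinant on $X^r$ is not identically zero. And indeed its
lowest term at $(p,\dots,p)$ is an interpolation determinant for polynomials
(Lemma \ref{det}). This proves the theorem, because by Riemann's inequality on
curves only countably many linear systems need to be considered (Lemma
\ref{countable}).

Neither device is new by itself. Spaces of initial forms were used in
interpolation by C. de Boor and A. Ron \cite{BR90}. The statements closest to
Lemma \ref{det} are the comparisons of a linear series with its initial monomials
in \cite{Ito13}, \cite[Proposition 3.4]{Ito26} and \cite[Lemma 1.2]{LU26}. They
give surjectivity of jet maps, hence bounds for $\varepsilon_1$, while we need
injectivity. One may also see Lemma \ref{det} as the linear algebra underlying the
collisions of \'Evain and Ro\'e. The use of Riemann--Roch on a parameter curve is
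classical in the theory of algebraic equivalence. Our contribution is to observe
that these two devices together give all of Theorem \ref{main}.

\section{Initial forms of interpolation determinants}
\label{proofs}

By a divisor on $X$ we mean a Weil divisor, and we write
$\deg D=L^{n-1}\cdot D$; this number is the same for all members of the complete
linear system $|D|$. Fix a smooth point $p\in X$ and distinct points
$p_1,\dots,p_r\in\P^n$. After removing a hyperplane that misses them, we regard
the $p_i$ as points of $\A^n=\Spec k[\x]$, where $\x=(x_1,\dots,x_n)$. Put
$$
a=\varepsilon_{n-1}(L,p)^{n-1},\qquad
b=\varepsilon_{n-1}(\O_{\P^n}(1),p_1,\dots,p_r)^{n-1}.
$$

\begin{Rem}
\label{ab}
By definition, every effective divisor $Z$ on $X$ and every nonzero polynomial
$F\in k[\x]$ satisfy
$$\deg Z\ge a\mult_pZ,\qquad \deg F\ge b\sum\mult_{p_i}F.$$
\end{Rem}

We also denote by $\x$ a system of \'etale coordinates, vanishing at $p$, on a
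smooth neighborhood $U$ of $p$. For $\beta\in\Z^n_{\ge0}$, let $\partial_\beta$ be
the divided derivative $\frac1{\beta!}\,\partial^{|\beta|}/\partial\x^\beta$, an
operator on $\O_X(U)$ which exists in every characteristic \cite[16.11.2]{EGA}. A
function $f$ has order at least $m$ at $q\in U$ if and only if
$\partial_\beta f(q)=0$ for all $|\beta|<m$, and $\partial_\beta$ acts term by term
on Taylor series at $p$, by
$\partial_\beta\x^\gamma=\binom\gamma\beta\x^{\gamma-\beta}$.

Theorem \ref{main} is the case of very general $p_1,\dots,p_r$ in the following
statement:

\begin{Pro}
\label{precise}
For very general $q_1,\dots,q_r\in X$ one has
$$\varepsilon_{n-1}(L,q_1,\dots,q_r)^{n-1}\ge ab.$$
\end{Pro}

We first deal with a single linear system.

\begin{Lem}
\label{det}
Let $D$ be a divisor and $\m\in\Z^r_{\ge0}$, with $\deg D<ab\sum m_i$. Then for
$(q_1,\dots,q_r)$ in a nonempty open subset of $X^r$, no member of $|D|$ has
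multiplicity at least $m_i$ at every $q_i$.
\end{Lem}

\begin{proof}
We may assume that $|D|\ne\emptyset$, so that $\deg D\ge0$ and $a>0$. Shrink $U$ so
that $\O_X(D)$ is trivial on it. Then $H^0(X,\O_X(D))$ becomes a
finite-dimensional subspace $V\subset\O_X(U)$, whose nonzero elements are the local
equations of the members of $|D|$. Choose a basis $f_1,\dots,f_s$ of $V$ whose
initial forms $F_1,\dots,F_s\in k[\x]$ at $p$ are linearly independent, by lifting
bases of the quotients $(V\cap\M_p^e)/(V\cap\M_p^{e+1})$.

The degree $e_j$ of $F_j$ is the multiplicity at $p$ of a member of $|D|$, so
Remark \ref{ab} gives $e_j\le(\deg D)/a<b\sum m_i$. By the same remark, no
nontrivial linear combination of the $F_j$ has order at least $m_i$ at every $p_i$.
In other words, the matrix $\bigl(\partial_\beta F_j(p_i)\bigr)$, with columns
indexed by $j$ and rows by the pairs $(i,\beta)$ with $|\beta|<m_i$, has rank $s$.
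Select $s$ independent rows $(i_l,\beta_l)$, and consider the regular function on
$U^r$
$$
\Delta(q_1,\dots,q_r)=
\det\bigl(\partial_{\beta_l}f_j(q_{i_l})\bigr)_{1\le l,j\le s}.
$$
Expand it at $(p,\dots,p)$ in the coordinates $\x^{(1)},\dots,\x^{(r)}$ of the $r$
factors. The $(l,j)$ entry is the form $\partial_{\beta_l}F_j(\x^{(i_l)})$ of degree
$e_j-|\beta_l|$ (possibly zero), plus terms of higher degree. So the homogeneous
part of $\Delta$ of degree $\sum e_j-\sum|\beta_l|$ is
$$\det\bigl(\partial_{\beta_l}F_j(\x^{(i_l)})\bigr),$$
and by the choice of the rows this polynomial does not vanish at
$(p_1,\dots,p_r)$. Hence $\Delta$ is not identically zero. Wherever
$\Delta(q_1,\dots,q_r)\ne0$, no nonzero $f\in V$ has order at least $m_i$ at every
$q_i$.
\end{proof}

If $X$ has only countably many divisor classes, Proposition \ref{precise} follows
at once. The next lemma shows that one can always argue as if this were so.

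\begin{Lem}
\label{countable}
There is a countable set $\D$ of divisors such that, for all distinct smooth points
$q_1,\dots,q_r$, the infimum defining $\varepsilon_{n-1}(L,q_1,\dots,q_r)$ may be
taken over the members of the systems $|D|$, $D\in\D$.
\end{Lem}

\begin{proof}
Embed $X$ by a multiple of $L$, let $k_0\subset k$ be a countable algebraically
closed field containing the coefficients of a finite set of equations for $X$, and
let $\D$ consist of the divisors defined over $k_0$. As degree and multiplicity are
additive, it suffices to approximate the ratio $\deg Z/\sum\mult_{q_i}Z$ of a prime
divisor $Z\notin\D$ through some $q_i$.

The equations of $Z$ have coefficients in a finitely generated $k_0$-algebra
$A\subset k$. They define a family over $T=\Spec A$, whose fiber at the generic
$k$-point $A\hookrightarrow k$ is $Z$. After inverting an element of $A$ the family
is flat \cite[6.9.1]{EGA}, so all its fibers have pure dimension $n-1$ and the same
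degree \cite[III.9.6, III.9.10]{Har77}. Let $D\in\D$ be the cycle of the fiber at a
$k_0$-point. Join these two points of the irreducible variety $T_k$ by an
irreducible curve \cite[\S6, Lemma]{Mum70}, with smooth projective model $C$ of
genus $g$. Pulling back the family and taking its closure, we get
$W\subset X\times C$, flat over $C$ \cite[III.9.8]{Har77}, with $Z$ and $D$ as the
cycles of the fibers over two points $c$ and $c_0$.

For every $N\ge1$ the divisor $(N+g)c_0-Nc$ has degree $g$, so by Riemann's
inequality it is linearly equivalent to an effective divisor. Flat pull-back to $W$
and proper push-forward to $X$ preserve effectivity and rational equivalence
\cite[Theorems 1.7 and 1.4]{Ful98}. Therefore $|(N+g)D|$ has a member $Z_N\ge NZ$,
and
$$
\frac{\deg Z_N}{\sum\mult_{q_i}Z_N}\le
\frac{N+g}{N}\cdot\frac{\deg Z}{\sum\mult_{q_i}Z}.
$$
Since $(N+g)D\in\D$, we conclude by letting $N\to\infty$.
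\end{proof}

\begin{proof}[Proof of Proposition \ref{precise}]
There are countably many pairs $(D,\m)\in\D\times\Z^r_{\ge0}$ with
$\deg D<ab\sum m_i$. Let $(q_1,\dots,q_r)$ be a tuple of distinct smooth points
lying in the open sets given by Lemma \ref{det} for all these pairs. Then every
$Z\in|D|$ with $D\in\D$ satisfies $\deg Z\ge ab\sum\mult_{q_i}Z$, and Lemma
\ref{countable} gives the claim.
\end{proof}

\begin{Rem}
\label{defined}
Lemma \ref{countable} also shows that $\varepsilon_{n-1}(L,r)$ is well defined.
Indeed, the existence of a member of $|D|$ with multiplicities at least $m_i$ at
distinct smooth points $q_i$ means that a matrix drops rank, which is a closed
condition on the tuple. Among these countably many closed sets, for $D\in\D$ and
$\m\in\Z^r_{\ge0}$, remove the proper ones; on what remains, the infimum is
constant.

If $k$ is countable, very general points may exist only over a larger algebraically
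closed field $K$. Theorem \ref{main} holds for such points too. To see this, apply
it to $X_K$, and note that $\varepsilon_{n-1}(L,p)$ does not change: one may take
$k_0=k$ in Lemma \ref{countable}, and ranks are invariant under field extension.
\end{Rem}

\end{document}
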